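\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Strict Gray codes for set partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partitions of an $n$-element set are commonly encoded by restricted growth strings of length $n$.
A \emph{strict Gray code} lists all these strings so that every step changes a single entry by $\pm1$.
A parity argument going back to Ehrlich (1973) rules out such a listing if $n\equiv 4,6,7,9\pmod{12}$, and Knuth posed the research problem of determining all $n$ for which one exists.
We solve this problem by constructing a strict Gray code for every other value of $n$.
For the excluded values, our construction lists all strings with exactly one exceptional step, which changes an entry by $2$.
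The listings can be generated with polynomial delay and space.
\end{abstract}

\maketitle

\section{Introduction}

A combinatorial Gray code is a listing of a family of objects in which consecutive objects differ by a small, prescribed change; see the surveys \cite{Sav97,Mut23}.
If the objects are encoded by strings of integers, then the smallest possible change is to increase or decrease a single entry by $1$.
Listings of this kind are classical for bitstrings and mixed-radix numbers, and hence for permutations encoded by their inversion tables.
This paper deals with the corresponding question for set partitions.

Given a partition of $\{1,\ldots,n\}$, we number its blocks $0,1,2,\ldots$ in the order of their smallest elements, and we let $x_i$ be the number of the block containing $i$.
The strings $x_1\cdots x_n$ obtained in this way are the \emph{restricted growth strings}, i.e., the strings of nonnegative integers with
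\[
  x_1=0 \qquad\text{and}\qquad x_i\le 1+\max\{x_1,\ldots,x_{i-1}\}\quad\text{for } 2\le i\le n .
\]
We denote the set of these strings by $R_n$.
A \emph{strict Gray code} for $R_n$ lists every string of $R_n$ exactly once, in such a way that each string arises from its predecessor by changing one entry by $\pm1$.
For example, $012,011,010,000,001$ is a strict Gray code for $R_3$.

Several Gray codes for set partitions with more generous rules are known.
Kaye \cite{Kay76} analyzed a listing in which each step moves one element to another block.
Ehrlich \cite{Ehr73} listed $R_n$ by changing one entry at a time, where an entry may also jump between its extreme values.
Ruskey and Savage \cite{RS94} extended Ehrlich's results to suffixes of restricted growth strings, and Ruskey \cite{Rus93} treated partitions with a fixed number of blocks.

For strict Gray codes there is an obstruction.
The sum of the entries must change its parity in every step, and the string $01\cdots(n-1)$ can only be the first or the last one.
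This argument goes back to Ehrlich, and it gives the following result.

\begin{theorem}[\cite{Ehr73}; see also \cite{RS94,Knu11}]
\label{thm:parity}
If $n\equiv 4,6,7,9\pmod{12}$, then there is no strict Gray code for $R_n$.
\end{theorem}

Determining the values of $n$ for which a strict Gray code exists is a research problem in Knuth's book \cite[Section~7.2.1.5, Exercise~18]{Knu11}.
To our knowledge, such codes were previously known only for a few small values of $n$.

\subsection{Our results}

We show that parity is the only obstruction, and that a single larger step is enough to overcome it.

\begin{theorem}
\label{thm:main}
Let $n\ge1$.
If $n\not\equiv 4,6,7,9\pmod{12}$, then there is a strict Gray code for $R_n$.
Otherwise, there is a listing of $R_n$ in which one step changes a single entry by $2$ and every other step changes a single entry by $\pm1$.
\end{theorem}

Theorems~\ref{thm:parity} and~\ref{thm:main} answer Knuth's question for all $n$.
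Our listings can also be produced without storing them.

\begin{theorem}
\label{thm:algo}
The listings in Theorem~\ref{thm:main} can be generated by an algorithm whose space requirement and whose running time per string are polynomial in $n$.
\end{theorem}

\begin{remark}
In the exceptional cases, deleting the string just before the larger step in our listing leaves a strict listing of $|R_n|-1$ strings.
By Theorem~\ref{thm:parity} this is best possible.
\end{remark}

\subsection{Outline of this paper}

In Section~\ref{sec:blocks} we split $R_n$ into pieces and cover them by paths and cycles.
In Section~\ref{sec:assembly} we combine these to prove Theorem~\ref{thm:main}, and for completeness we also derive Theorem~\ref{thm:parity}.
Theorem~\ref{thm:algo} is proved in Section~\ref{sec:time}.

\section{The building blocks}
\label{sec:blocks}

We classify strings by their last two entries.
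Five or six small values of this pair define the \emph{core}, which carries the entire parity imbalance of $R_n$ and which we traverse recursively.
Almost all other strings fall into two-dimensional grids that can be visited as detours from the core.
In the recursion we use the standard technique of joining cycles along 4-cycles; see \cite{Mut23} for other Gray codes obtained by joining cycles.

\subsection{Basic definitions}

\textit{Strings and graphs.}
We write concatenation by juxtaposition.
For a string $x$ and a set or graph $G$ of strings, $xG$ is obtained by putting $x$ in front of every string of $G$.
We regard any set of strings of the same length as a graph, in which two strings are adjacent if they differ in exactly one entry, and there by $1$.
This graph is bipartite, as adjacent strings $x$ have sums of entries $\sigma(x)$ of different parity.
A strict Gray code is a Hamilton path in $R_n$.

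\textit{Tails.}
For $k\ge1$ and $r\ge0$, let $T(k,r)$ be the set of strings $x=x_1\cdots x_r$ of nonnegative integers with
\[
  x_i\le\max\{k,x_1+1,\ldots,x_{i-1}+1\}\quad\text{for } 1\le i\le r,
\]
and let $b_k(x):=\max\{k,x_1+1,\ldots,x_r+1\}$.
Up to notation, these are the restricted growth tails of \cite{RS94}.
They are the possible continuations of a restricted growth string with $k$ blocks, and $b_k(x)$ is the resulting number of blocks.
We have $R_n=0\,T(1,n-1)$.
For $x\in R_n$ we write $b(x):=1+\max_i x_i$ for its number of blocks.
Note that
\[
  T(k,2)=\{0,\ldots,k\}^2\cup\{(k,k+1)\}.
\]

\textit{The core.}
We define $B_k\subseteq T(k,2)$ by
\[
  B_k:=\begin{cases}
  \{01,00,10,11,12\} & \text{if $k$ is odd},\\
  \{01,00,10,11,12,02\} & \text{if $k$ is even}.
  \end{cases}
\]
In the given order, these strings form a path if $k$ is odd and a cycle if $k$ is even.
The \emph{core} of $T(k,r+2)$ is
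\[
  C(k,r):=\{xc \mid x\in T(k,r),\ c\in B_{b_k(x)}\}.
\]
As $b_k(ix)=b_k(x)$ for $i<k$ and $b_k(kx)=b_{k+1}(x)$, splitting by the first entry gives
\begin{equation}
\label{eq:rec}
  C(k,r+1)=\bigcup_{i=0}^{k-1} i\,C(k,r)\ \cup\ k\,C(k+1,r).
\end{equation}

\textit{Free and protected edges.}
An edge of $C(k,r)$ is \emph{free} if each of its two vertices ends with $00$ or $10$.
The edges $\{x10,x11\}$ and $\{x11,x12\}$ with $x\in T(k,r)$ are \emph{protected}.
No edge is both free and protected.

\textit{The strings $w_r$.}
For $j\ge0$ we define
\[
  w_{3j}:=(010)^j,\qquad w_{3j+1}:=0(010)^j,\qquad w_{3j+2}:=00(010)^j .
\]
Thus $w_r$ has length $r$, we have $\sigma(w_r)=\lfloor r/3\rfloor$, and
\begin{equation}
\label{eq:w}
  w_{r+1}=\begin{cases}
  0w_r & \text{if } r\equiv0,1\pmod 3,\\
  01w_{r-1} & \text{if } r\equiv2\pmod 3.
  \end{cases}
\end{equation}

\subsection{Traversing the core}

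\begin{lemma}
\label{lem:core}
There are spanning subgraphs $H(k,r)$ of $C(k,r)$, for all $k\ge1$ and $r\ge0$, with the following properties.
\begin{enumerate}
\item[(a)] $H(k,r)$ is a path or a cycle according to the following table.
If it is a path, then its end vertices are $w_r01$ and $w_r12$.
\[
\begin{array}{c|ccc}
r \bmod 3 & 0 & 1 & 2\\ \hline
k\text{ odd} & \text{path} & \text{path} & \text{cycle}\\
k\text{ even} & \text{cycle} & \text{path} & \text{path}
\end{array}
\]
\item[(b)] If $k$ is odd and $r\equiv2\pmod3$, then $H(k,r)$ contains the path $0H(k,r-1)$ and the two edges $\{0w_{r-1}c,1w_{r-1}c\}$ with $c\in\{01,12\}$.
\item[(c)] $H(k,r)$ contains all protected edges.
\item[(d)] $H(k,r)$ contains at least $|T(k,r)|$ free edges.
\item[(e)] If $r\ne1$, then $H(k,r)$ and $H(k+1,r)$ have a free edge in common.
If $r\ge2$, then there is such an edge whose vertices both have first entry $k$.
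\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$, for all $k$ simultaneously.

\textbf{Induction basis $r=0$:}
We take the path or cycle displayed in the definition of $B_k$.
It contains both protected edges and the free edge $\{00,10\}$, so all claims hold.

\textbf{Induction step $r\to r+1$:}
Fix $k$, and put $p:=w_r01$ and $q:=w_r12$.
By \eqref{eq:rec}, the \emph{layers}
\[
  H_i:=i\,H(k,r)\quad(0\le i<k),\qquad H_k:=k\,H(k+1,r)
\]
are disjoint and together cover $C(k,r+1)$.
For $0\le i<k$ we use two operations.

If $H_i$ and $H_{i+1}$ are paths, then \emph{linking at $i$} means adding the edges $\{ip,(i+1)p\}$ and $\{iq,(i+1)q\}$.
This closes the two paths to a cycle.

For \emph{gluing at $i$} we choose a free edge $\{u,v\}$ of $H(k,r)$, which for $i=k-1$ must also belong to $H(k+1,r)$.
We delete the edges $\{iu,iv\}$ and $\{(i+1)u,(i+1)v\}$, and we add the edges $\{iu,(i+1)u\}$ and $\{iv,(i+1)v\}$.
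If the deleted edges lie on two different cycles, this joins them to one cycle.
If they lie on a path and a disjoint cycle, it joins them to a path with the same end vertices.
A suitable edge exists by (d) and (e), as we will not glue at $k-1$ when $r\equiv1\pmod 3$.

We distinguish four cases, with all congruences taken modulo $3$.

\medskip
Case 1: $r\equiv0$ and $k$ is odd, or $r\equiv1$ and $k$ is even.
The layers $H_0,\ldots,H_{k-1}$ are paths, and $H_k$ is a path exactly if $k$ is even.
Linking at all odd $i$ yields the path $H_0$ followed by a sequence of cycles.
Gluing at all even $i$ joins each of these components to the next one.
Every layer takes part in at most one gluing, so the required edges are present.
The result is a spanning path with end vertices $0p$ and $0q$.

\medskip
Case 2: $r\equiv1$ and $k$ is odd, or $r\equiv2$ and $k$ is even.
The layers $H_0,\ldots,H_{k-1}$ are paths, and $H_k$ is a path exactly if $k$ is odd.
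Linking at all even $i$ yields a sequence of cycles, and gluing at all odd $i$ joins them to a spanning cycle.
This cycle contains $H_0$ and the edges $\{0p,1p\}$ and $\{0q,1q\}$, which proves (b) for $r+1$.

\medskip
Case 3: $r\equiv0$ and $k$ is even.
The layers $H_0,\ldots,H_{k-1}$ are cycles, and $H_k$ is a path.
Orient the cycle $H(k,r)$ so that the successor $q'$ of $q$ is different from $w_r11$, and let $p'$ be the successor of $p$.
As $\sigma(p)$ and $\sigma(q)$ have the same parity, the vertices $p,q,p',q'$ are distinct.
Deleting $\{p,p'\}$ and $\{q,q'\}$ splits the cycle into a path from $p'$ to $q$ and a path from $q'$ to $p$.
We perform this deletion in each of $H_0,\ldots,H_{k-1}$.
For $0\le i<k$ we then add the two edges $\{iu,(i+1)u\}$, where $u\in\{p,q\}$ if $i$ is odd and $u\in\{p',q'\}$ if $i$ is even.
This extends the path $H_k$ at both ends through the layers $k-1,k-2,\ldots,0$ in turn.
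The result is a spanning path with end vertices $0p$ and $0q$.

\medskip
Case 4: $r\equiv2$ and $k$ is odd.
Again $H_0,\ldots,H_{k-1}$ are cycles and $H_k$ is a path.
Deleting the two edges in (b) splits $H(k,r)$ into the path $A:=0H(k,r-1)$, with end vertices $p$ and $q$, and a path $A'$, with end vertices $p':=1w_{r-1}01$ and $q':=1w_{r-1}12$.
We perform this deletion in each of $H_0,\ldots,H_{k-1}$.
By (d), the path $A$ has a free edge $e$.
By (e), the path $A'$ has a free edge $e'$ in common with $H(k+1,r)$.

We first treat the paths $0A,\ldots,(k-1)A,H_k$ as in Case 2, linking at all even $i$ and gluing along $e$ at all odd $i$.
As $k-1$ is even, this yields a cycle $Z$ that contains all edges of $H_k$.
We then treat $0A',\ldots,(k-1)A',Z$ as in Case 1, linking at all odd $i$ by means of $p'$ and $q'$, and gluing along $e'$ at all even $i$.
The result is a spanning path with end vertices $0p'$ and $0q'$.

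\medskip
In each case we let $H(k,r+1)$ be the resulting graph.
Property (a) follows from \eqref{eq:w}.
Every gluing replaces two free edges by two free edges.
The only other deletions are the initial ones in Cases 3 and 4, and the edges deleted there are neither free nor protected.
This proves (c), and it proves (d) because $|T(k,r+1)|=k|T(k,r)|+|T(k+1,r)|$.

It remains to prove (e) for $r+1\ge2$.
The graph $k\,H(k+1,r)$ is a layer both in the construction of $H(k,r+1)$ and in that of $H(k+1,r+1)$.
If $r=1$, then it has at least $|T(2,1)|=3$ free edges, and each of the two constructions deletes at most one of them.
If $r\ge2$, then it has at least $|T(2,2)|=10$ free edges, and each construction deletes at most two.
Hence some free edge of this layer survives in both graphs.
\end{proof}

\subsection{Covering the remaining strings}
\label{sec:rest}

\textit{The paths $L_k$.}
Let $L_1$ be empty and let $L_2:=(23,22,21,20)$.
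For $k\ge3$, let $L_k$ consist of the $4k$ pairs
\begin{align*}
 &(k,k+1),(k,k),\ldots,(k,0),\\
 &(k-1,0),(k-1,1),\ldots,(k-1,k),\\
 &(k-2,k),(k-3,k),\ldots,(0,k),\\
 &(0,k-1),\ldots,(k-3,k-1),
\end{align*}
followed by $L_{k-2}$.
For example,
\[
  L_3=(34,33,32,31,30,20,21,22,23,13,03,02).
\]
The $4k$ displayed pairs form a path through $T(k,2)\setminus T(k-2,2)$.
For $k\ge4$, the last of them is adjacent to the first vertex $(k-2,k-1)$ of $L_{k-2}$.
As $B_k=B_{k-2}$, induction gives the following lemma.

\begin{lemma}
\label{lem:L}
We have $T(1,2)=B_1$.
For $k\ge2$, the sequence $L_k$ is a path with vertex set $T(k,2)\setminus B_k$.
It has an even number of vertices and contains the edge $\{20,21\}$.
It ends with $20$ if $k$ is even, and with $20,21,22,23,13,03,02$ if $k$ is odd.
\end{lemma}

From now on let $n\ge3$, $m:=n-2$ and $H:=0H(1,n-3)$.
Every string of $R_n$ has the form $xc$ with $x\in R_m$ and $c\in T(b(x),2)$.
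Writing $V(\cdot)$ for vertex sets, we obtain the partition
\begin{equation}
\label{eq:partition}
  R_n=V(H)\ \cup \bigcup_{x\in R_m} V\big(xL_{b(x)}\big).
\end{equation}
By Lemma~\ref{lem:core}, the graph $H$ contains the protected edges $\{x10,x11\}$ and $\{x11,x12\}$ for all $x\in R_m$.
If $n\equiv2\pmod3$, then $H$ is a cycle.
Otherwise it is a path with end vertices $w01$ and $w12$, where
\begin{equation}
\label{eq:ends}
  w:=0w_{n-3},\qquad \sigma(w)=\lfloor n/3\rfloor-1 .
\end{equation}

\textit{Bundles and tops.}
A position $j\ge2$ of a string $x\in R_m$ is a \emph{repeat} if $\mu:=\max\{x_1,\ldots,x_{j-1}\}$ satisfies $\mu\ge1$ and $x_j\le\mu$.
Suppose that $x$ has a repeat, and let $j$ be the last one.
Replacing $x_j$ by $0,1,\ldots,\mu$ gives a path of $\mu+1\ge2$ strings in $R_m$, which we call the \emph{bundle} of $x$.
Its \emph{top} is the string with entry $\mu$ at position $j$.
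All strings of a bundle have the same prefix maxima, hence the same repeats and the same number of blocks.
In particular, the bundles partition the set of strings that have a repeat.

\begin{lemma}
\label{lem:bundle}
Let $X$ be a bundle with top $v$, and let $k:=b(v)$.
There is a path $Q_v$ from $v20$ to $v21$ with vertex set $\bigcup_{x\in X}V(xL_k)$ that contains every edge of $vL_k$ except $\{v20,v21\}$.
\end{lemma}

\begin{proof}
The paths $xL_k$, $x\in X$, are the rows of a grid with at least two rows and an even number of columns, and $vL_k$ is its first row.
Traverse the first row, and return through the other rows column by column, going down and up alternately.
As the number of columns is even, this closes to a Hamilton cycle of the grid.
Now delete the edge $\{v20,v21\}$.
\end{proof}

\textit{Strings without a repeat.}
The strings of $R_m$ that belong to no bundle are
\[
  u_k:=0^{m-k+1}12\cdots(k-1),\qquad 1\le k\le m,
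\]
and we have $b(u_k)=k$.
The string $u_1=0^m$ contributes nothing to the union in \eqref{eq:partition}.
For $2\le k\le m-1$, changing the last $0$ of $u_k$ to $1$ gives an adjacent string $v_k\in R_m$ with $b(v_k)=k$.
The only repeat of $v_k$ is its second $1$, so $v_k$ is the top of a bundle.

\section{Assembling the Gray code}
\label{sec:assembly}

\subsection{The parity condition}

We define
\[
  s:=\binom{n-2}{2}-\Big\lfloor\frac n3\Big\rfloor .
\]
The parity of $s$ depends only on $n$ modulo $12$.
For $n=4,6,7,9$ we have $s=0,4,8,18$, and for $n=3,10,12,13$ we have $s=-1,25,41,51$.
Hence for $n\not\equiv2\pmod3$,
\begin{equation}
\label{eq:s}
  s\text{ is even}\quad\Longleftrightarrow\quad n\equiv4,6,7,9\pmod{12}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
For these values of $n$ the graph $H$ is a path, and by \eqref{eq:ends} both of its end vertices satisfy $\sigma\equiv\lfloor n/3\rfloor\pmod2$.
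All other paths in \eqref{eq:partition} have an even number of vertices.
So this parity class of $R_n$ is larger than the other one, and it must contain both ends of any Hamilton path.
The string $01\cdots(n-1)$ has only one neighbor, so it must be an end.
However, its sum of entries is $\binom n2=\lfloor n/3\rfloor+s+2n-3$, which has the wrong parity by \eqref{eq:s}.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases $n\le2$ are trivial, and a listing for $n=3$ was given in the introduction.
For $n=4$ we take
\begin{align*}
 &0123,\ 0122,\ 0121,\ 0120,\ 0110,\ 0111,\ 0112,\ 0102,\\
 &0101,\ 0100,\ 0000,\ 0001,\ 0011,\ 0010,\ 0012 .
\end{align*}
Now let $n\ge5$.
We first construct a listing that starts at $01\cdots(n-1)$ and ends by traversing $H$.
We then insert the missing strings as detours.

\medskip
\textit{Step 1: The first strings.}
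We follow the path $u_mL_m$ from its first vertex to $u_m20$.
By Lemma~\ref{lem:L}, this covers the entire path if $m$ is even, and all but its last six vertices if $m$ is odd.

\medskip
\textit{Step 2: Reaching the core.}
If $n\equiv2\pmod3$, then we move from $u_m20$ to $u_m10$ and go around the cycle $H$, starting with the edge $\{u_m10,u_m11\}$.
The one edge of $H$ that remains unused is the other edge at $u_m10$, which is not protected.

Suppose instead that $n\not\equiv2\pmod3$, so $n\ge6$.
Then $w$ is a bitstring that ends with $10$.
Its bundle is $\{w,w'\}$, where the top $w'$ is obtained by changing the last entry of $w$ to $1$.
We define a path from $u_m$ to $w'$ in $R_m$ in two stages.
First we repeatedly decrease the leftmost occurrence of the largest entry by $1$, until we reach $01^{m-1}$.
Then we change $1$s to $0$s, from left to right, at the positions where $w'$ has a $0$.
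Each step decreases $\sigma$ by $1$.
By \eqref{eq:ends}, the number of steps is $\binom m2-\lfloor n/3\rfloor=s$, and we denote this path by
\[
  u_m=y_0,\ y_1,\ \ldots,\ y_s=w' .
\]
Every string produced in the first stage is a weakly increasing restricted growth string that begins with $01$ and differs from $u_m$.
It therefore has a repeat, and its entry at every repeat equals the preceding maximum.
Every string produced in the second stage is a bitstring that ends with $11$.
Consequently, $y_1,\ldots,y_s$ are tops of bundles, and these bundles are distinct.

We move from $y_020$ to $y_120$ and follow $Q_{y_1}$ to $y_121$.
Then we move to $y_221$ and follow $Q_{y_2}$ backwards to $y_220$, and we continue to alternate in this way.
After $Q_{y_{s-1}}$, the next step leads to $w'20$ if $s$ is odd, and to $w'21$ if $s$ is even.
From there we continue with
\begin{align}
  &w'20,\ w20,\ w21,\ w'21,\ w'22,\ w'23,\ w23,\ w22 &&\text{if $s$ is odd},\label{eq:odd}\\
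  &w'21,\ w'20,\ w'22,\ w'23,\ w23,\ w22 &&\text{if $s$ is even}.\label{eq:even}
\end{align}
Finally, we move from $w22$ to the end vertex $w12$ of $H$ and traverse $H$.

\medskip
\textit{Step 3: Inserting detours.}
In both cases of Step 2, the listing uses all protected edges.
To \emph{insert} a path into an edge of the listing, where the ends of the path are adjacent to the respective ends of the edge, means to replace the edge by the detour through that path.
We perform the following insertions in the given order.
\begin{enumerate}
\item[(i)] If $m$ is odd, we insert the last six vertices of $u_mL_m$, which form a path from $u_m21$ to $u_m02$, into $\{u_m11,u_m12\}$.
\item[(ii)] For the top $v$ of each bundle not used in Step 2, we insert $Q_v$ into $\{v10,v11\}$.
\item[(iii)] If \eqref{eq:even} was used, we insert $(w20,w21)$ into $\{w10,w11\}$.
\item[(iv)] For $2\le k\le m-1$, we split $L_k$ into disjoint pairs $\{c,c'\}$ of consecutive vertices.
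If $\{c,c'\}=\{20,21\}$, we insert $(u_k20,u_k21)$ into $\{u_k10,u_k11\}$.
Otherwise we insert $(u_kc,u_kc')$ into $\{v_kc,v_kc'\}$.
\end{enumerate}
These insertions use distinct edges, because $w$ belongs to a bundle but is not a top, and the strings $u_k$ belong to no bundle.
The edges $\{v_kc,v_kc'\}$ needed in (iv) are present.
Indeed, if the listing contains $Q_{v_k}$, this follows from Lemma~\ref{lem:bundle}.
Otherwise $v_k=w'$ and $k=2$, and the required edge $\{w'22,w'23\}$ occurs in both \eqref{eq:odd} and \eqref{eq:even}.

Every part of the partition \eqref{eq:partition} has now been covered exactly once.
All steps are edges of $R_n$, except for the step from $w'20$ to $w'22$ in \eqref{eq:even}, which changes the last entry by $2$.
By \eqref{eq:s}, this step occurs exactly if $n\equiv4,6,7,9\pmod{12}$.
\end{proof}

\section{Running time and space requirements}
\label{sec:time}

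\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Only the $O(n^2)$ graphs $H(k,r)$ with $k+r\le n$ are needed.
We number the vertices of each of them consecutively along the path or cycle, using integers with $O(n\log n)$ bits.
The graph $H(k,r+1)$ arises from its layers by deleting and adding $O(k)$ edges.
It is therefore a concatenation of $O(k)$ segments, each of which runs forwards or backwards through an interval of positions in one layer.
We store these segments in a table.
Converting a position in $H(k,r+1)$ to a vertex, or vice versa, then requires one scan of this table and one recursive call for $H(k,r)$ or $H(k+1,r)$.
So both conversions take polynomial time.

We build the tables in order of increasing $r$.
The conversions provide the positions of all required vertices, as well as the successors $p'$ and $q'$ in Case 3, so it remains to find the free edges used for gluing.
For $r\le2$, the graphs $H(k,r)$ have polynomial size and can be inspected directly.
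For $r\ge2$, we keep a list of ten free edges of $H(k,r)$.
In the induction step there are at least two layers and each loses at most two free edges, so ten listed edges survive in $H(k,r+1)$.
Moreover, the proof of Lemma~\ref{lem:core}(e) finds a common free edge of $H(k,r+1)$ and $H(k+1,r+1)$ among any ten free edges of the layer $k\,H(k+1,r)$.
Hence all tables can be built in polynomial time.

Each path $Q_v$ is explicit and has $O(n^3)$ vertices, and $s=O(n^2)$.
The part of the listing before $H$ can thus be computed in polynomial time.
We then run through the positions of $H$.
For each edge that we traverse, the rules (i)--(iv) determine in polynomial time whether it is replaced by a detour.
Each detour, including the pairs inserted into it by (iv), has polynomial length and can be written down directly.
\end{proof}

\end{document}
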